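# SPINOR FIELD CLASSES ON ARBITRARY DIMENSIONS AND SIGNATURES

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spinor fields on five-, seven-, eight- and nine-dimensional spaces have been sorted into classes according to which bilinear covariants vanish. We study which classes actually contain a spinor, for the complexified covariants and in any signature. We prove selection rules valid in every dimension and show that they give the complete classification in odd dimensions up to 21, and for Weyl spinors up to dimension 46. Dirac spinors are classified up to dimension 12. In particular, only seven of the 32 classes proposed in eight dimensions contain a non-zero spinor. In high dimensions, the number of non-empty classes lies between the powers 0.22 and 0.94 of the number of formal ones.

## 1 Introduction

The idea of recognising a spinor from the forms built out of it goes back to Cartan, who characterised pure spinors by the vanishing of all covariants outside the middle degree [1]. Lounesto later used the Dirac bilinears to divide the spinors of Minkowski space into six classes [2].

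The geometric Fierz identities [3] carried this scheme to other spaces. Bonora, de Brito and da Rocha complexified the covariants on Riemannian 7-manifolds and listed three non-trivial classes [4]. De Brito and da Rocha treated the five-dimensional bulk [5], and both results are reviewed in [6]. Seven classes were then listed in nine dimensions [7], and 32 in eight dimensions [8]. These lists contain every combination of the surviving covariants, and leave open which combinations occur.

Other work bears on that question. The forms that are squares of spinors are characterised algebraically in [9]. Orbit classifications of half-spinors reach dimension 16 [10], and where they exist the classes can in principle be read from them. Seynnaeve and Tairi test purity by contracting with null vectors down to low dimension [11]. Their result essentially contains the case of Theorem B below in which the level 8 is absent. What we call levels and height correspond, in quantum information, to the eigenvalues of the bridge operator and the bridge degree [12]. We know of no earlier determination of the classes beyond dimension 16, and of no estimate of their number.

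Several of our tools are adapted from coding theory. They are the MacWilliams identities and Gleason's theorem [13], Bachoc's extension of the latter [14], Ward's divisibility argument [15], and averaging over self-dual codes [16]. The construction of a spinor from a code is also known [17].

## 2 Goal

Let $n$ be the dimension, let $m=\lfloor n/2\rfloor$, and let $\varphi_k(\psi)$ be the complex-bilinear covariant of degree $k$, defined in (1) below. Except where Dirac spinors are mentioned, $\psi$ is non-zero, and it is a Weyl spinor when $n$ is even.

The *level* of $\varphi_k$ is $n-2k$. By Hodge duality it suffices to consider levels between $0$ and $n$. The ones that can occur, called *admissible*, are
$$0,8,16,24,\dots\quad(n\text{ even}),\qquad 1,7,9,15,17,23,\dots\quad (n\text{ odd}).$$
A degree $k$ is admissible if $|n-2k|$ is.

The *type* $T(\psi)$ is the set of admissible levels whose covariants are non-zero, and its largest element is the *height*. A class consists of all spinors of one type. As in [6], a spinor is *regular* if $\varphi_0\neq0$, that is, if its height is $n$. It is *singular* otherwise.

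**Theorem A.** *In every odd dimension, a type is $\{1\}$ or $\{1,7\}$, or it contains $\{1,7,9\}$. For $n\le21$, every set of admissible levels obeying this rule occurs.*

**Theorem B.** *In every even dimension, the type of a Weyl spinor is one of*
$$\{0\},\quad\{0,8\},\quad\{0,8,16\},\quad\{0,8,24\},\quad\{0,8,16,32\},$$
*or it contains $\{0,8,16,24\}$. For $n\le46$, every set of admissible levels obeying this rule occurs.*

**Theorem C.** *For $n=2,4,6,8,10,12$, the non-zero Dirac spinors realise exactly $2,2,3,7,9,9$ vanishing patterns of $(\varphi_0,\dots,\varphi_n)$, respectively.*

**Theorem D.** *Let $L(n)$ be the number of admissible levels and $c(n)$ the number of types that occur. Then*
$$0.22\le\liminf_{n\to\infty}\frac{\log_2c(n)}{L(n)}\le\limsup_{n\to\infty}\frac{\log_2c(n)}{L(n)}\le0.94 .$$

## 3 Bilinear Covariants and Fierz Identities on Arbitrary Dimensions

The classification is pointwise. Let $(V,g)$ be the complexified tangent space, so that the signature plays no role. We identify forms, multivectors and elements of the Clifford algebra, in which $v^2=g(v,v)$. For an orthonormal basis $e_1,\dots,e_n$ and a set $A\subset\{1,\dots,n\}$, let $\gamma_A$ be the ordered product of the $e_a$ with $a\in A$.

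An irreducible Clifford module $S$ has dimension $2^m$. Up to scale, it carries a unique non-degenerate bilinear form with $\beta(v\psi,\chi)=(-1)^m\beta(\psi,v\chi)$. The covariants are
$$\varphi_k(\psi)(\xi)=\beta(\psi,\xi\psi),\qquad \xi\in\Lambda^kV. \tag{1}$$
For $n=7$ and $n=8$ these are the complexified covariants of [4, 6, 8]. We use three classical facts [1].

* **(F1)** On $S$, the covariant $\varphi_k$ is not identically zero exactly when $k\equiv m,m+1\pmod 4$. On each Weyl module $S^\pm$, the condition is $k\equiv m\pmod4$.
* **(F2)** For odd $n$, and for Weyl spinors, $\varphi_{n-k}$ is a non-zero constant times $\star\varphi_k$. The constant changes sign with the chirality.
* **(F3)** In these same cases, $\psi$ is pure exactly when $\varphi_k=0$ for all $k<m$, and then $\varphi_m\ne0$. Pure spinors form the highest weight orbit, so every non-zero closed Spin-invariant cone contains them.

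By (F1), a generic spinor has all admissible levels. Applying (F3) to the cone $\{\varphi_m=0\}$ shows that $\varphi_m(\psi)$ never vanishes. Thus every type contains $0$ or $1$.

### 3.1 Reduction along a null vector

Let $n\geq3$. Take null vectors $u,u^*$ with $uu^*+u^*u=1$, and put $V'=\langle u,u^*\rangle^\perp$. The space $S'=uS=\ker u$ is $\beta$-isotropic. It is an irreducible Clifford module for $V'$, with bilinear form $\beta'(\psi,\chi)=\beta(\psi,u^*\chi)$. A Weyl spinor of $V$ lying in $S'$ is a Weyl spinor of $V'$, and conversely. Denote the covariants of $S'$ by $\varphi'_k$.

**Lemma 1.** *Let $\psi\in S$.*

*(a) For $\xi\in\Lambda^{k-1}V'$ we have $\varphi'_{k-1}(u\psi)(\xi)=\pm\varphi_k(\psi)(u\wedge\xi)$. If $1\le k\le n-1$ and $\varphi_k(\psi)\ne0$, then $\varphi'_{k-1}(u\psi)\neq0$ for generic null $u$.*

*(b) If $u\psi=0$, then $\varphi_k(\psi)=2u\wedge\varphi'_{k-1}(\psi)$ for all $k$.*

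*Proof.* (a) Since $uu^*u=u$,
$$\beta(u\psi,u^*\xi u\psi)=\pm\beta(\psi,uu^*u\xi\psi)=\pm\beta(\psi,u\xi\psi).$$
Hence $\varphi'_{k-1}(u\psi)=0$ exactly when $u\wedge\iota_u\varphi_k=0$.

The $k$-forms satisfying this for every null $u$ form an $O(V)$-submodule of the irreducible module $\Lambda^kV$. It does not contain $e_1\wedge\dots\wedge e_k$, as $u=e_1+ie_n$ shows, so it is zero. The null cone is irreducible, and the claim follows.

(b) Let $\xi\in\Lambda V'$. Each of $\xi$, $u\wedge\xi$ and $u\wedge u^*\wedge\xi$ maps $\psi$ into the isotropic space $S'$, so the covariants vanish on them. On $u^*\wedge\xi$ their value is $\beta'(\psi,\xi\psi)$. ∎

Passing from $(n,k)$ to $(n-2,k-1)$ preserves the level. Repeated use of the lemma therefore gives two rules.

* **Truncation.** If $T$ is a type and $0<h\in T$, then $T\cap[0,h]$ is the type of a regular spinor in dimension $h$.
* **Lifting.** A type occurring in dimension $n$ also occurs in dimension $n+2$.

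### 3.2 Cubic Fierz identities

Put $f_A=\beta(\psi,\gamma_A\psi)$, and define
$$w_k=\sum_{|A|=k}f_A\gamma_A^{-1}\psi=\pm\varphi_k(\psi)\,\psi,\qquad W(x,y)=\sum_kw_kx^{n-k}y^k .$$
The Fierz expansion of the operator $\chi\mapsto\beta(\psi,\chi)\psi$ is $2^{m-n}\sum_Af_A\gamma_A^{-1}$. Apply it to $\gamma_B\psi$ and multiply by $\gamma_B^{-1}$:
$$f_B\gamma_B^{-1}\psi=2^{m-n}\sum_A(-1)^{|A||B|+|A\cap B|}f_A\gamma_A^{-1}\psi .$$
Multiplying by $x^{n-|B|}y^{|B|}$ and summing over $B$ gives
$$W(x,y)=2^{m-n}\sum_kw_k\,\big(x+(-1)^ky\big)^{n-k}\big(x-(-1)^ky\big)^k. \tag{2}$$

For the rest of Section 3, let $n\geq7$ and $n\equiv0,\pm1\pmod8$. These are the residues for which regular spinors exist. The form $\beta$ is then symmetric, and $\gamma_A$ is self-adjoint whenever $|A|$ is admissible.

Let $W_0$ be the part of $W$ with $4\mid k$. For even $n$ we have $W=W_0$. For odd $n$, the operators $\gamma_A$ and $\gamma_{A^c}$ are proportional. Hence $w_k=w_{n-k}$, and the terms $k$ and $n-k$ of (2) agree. In both cases $W(x,y)=2^{-m}W_0(x+y,x-y)$, or equivalently
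$$W_0(x,y)=2^{m-n}W(x+y,x-y).$$
Set $(x,y)=(1,1+z)$ and compare the coefficients of $z^t$:
$$\sum_{4\mid k}\binom kt w_k=2^{m-t}\sum_{i\le t}(-1)^i\binom{n-i}{t-i}w_i. \tag{3}$$

### 3.3 A divisibility constraint

Let $\nu$ be the 2-adic valuation and put $N=\lfloor n/4\rfloor$. The next argument follows Ward [15]. Unlike the weight distribution of a code, the $w_k$ are not integers, but the argument only needs the equations (3) to be rational.

**Proposition 2.** *Let $\psi$ be regular, let $K=\{j:\varphi_{4j}(\psi)\ne0\}\subset\{0,\dots,N\}$, and put $s=|K|$. There is $j_0\in K$ with*
$$\sum_{j\in K\setminus\{j_0\}}\big(2+\nu(j-j_0)\big)\ge m-\log_2s. \tag{4}$$
*Consequently,*
$$2s+\log_2s\ge N+3. \tag{5}$$

*Proof.* Replace the $w_k$ in (3) by scalar unknowns $a_k$. Add the equations $a_k=0$ whenever $\varphi_k(\psi)=0$ and, for odd $n$, the equations $a_k=a_{n-k}$.

This rational homogeneous system has the solution $a_k=\beta(\psi,w_k)$, in which $a_0=\varphi_0^2\neq0$. It therefore has a solution in integers with greatest common divisor 1. In that solution some $a_{4j_0}$, with $j_0\in K$, is odd.

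There are integers $c_t$ such that
$$\alpha(x):=\prod_{j\in K\setminus\{j_0\}}(x-4j)=\sum_{t<s}c_t\,t!\binom xt .$$
By (3), the number $\alpha(4j_0)a_{4j_0}=\sum_{4\mid k}\alpha(k)a_k$ is an integer combination of the numbers $t!\,2^{m-t}$ with $t<s$. The difference $t-\nu(t!)$ is the binary digit sum of $t$, which is at most $\log_2s$. Thus $\nu(\alpha(4j_0))\ge m-\log_2s$, which is (4).

Finally, $\sum_{j\neq j_0}\nu(j-j_0)\le\nu(j_0!)+\nu((N-j_0)!)\le N-1$ and $m\ge2N$. This gives (5). ∎

### 3.4 Spinors from binary codes

Identify subsets of $\{1,\dots,n\}$ with binary words, and let $\mathbf 1$ be the full word. A *maximal code* is an $m$-dimensional binary linear code $C$ of length $n$ whose weights are all divisible by 4. Its dual $C^\perp$ is $C$ for even $n$, and $C\cup(\mathbf 1+C)$ for odd $n$. The following facts are essentially those of [16, 17].

**Lemma 3.** *(a) For each maximal code there is a spinor $\psi_C$ with $\varphi_0=1$, such that $\beta(\psi_C,\gamma_B\psi_C)\ne0$ exactly when $B\in C^\perp$.*

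*(b) A word other than $0$ and $\mathbf 1$ belongs to $C^\perp$ for at most a fraction $1/(2^{m-2}+1)$ of all maximal codes.*

*Proof.* (a) The $\gamma_A$ with $A\in C$ are commuting self-adjoint involutions, traceless for $A\neq0$. Their joint eigenspaces are therefore $2^m$ mutually orthogonal lines, none of them null. Take a unit vector $\psi_C$ in one of these lines. For even $n$ it is a Weyl spinor, because $\mathbf 1\in C$. The operator $\gamma_B$ preserves this line if $B\in C^\perp$, and moves it to another of the lines otherwise.

(b) Consider the even words, taken modulo $\mathbf 1$ when $n$ is even, with the quadratic form $|A|/2\bmod2$. This is a split non-degenerate quadratic space of dimension $2a$, where $a=m-1$ for even $n$ and $a=m$ for odd $n$. Maximal codes correspond to its maximal totally singular subspaces.

Each such subspace contains $2^a-1$ of the $(2^a-1)(2^{a-1}+1)$ non-zero singular vectors. By Witt's theorem, each of these vectors lies in a fraction $1/(2^{a-1}+1)$ of the subspaces. For odd $n$, apply this to whichever of the word and its complement is even. ∎

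## 4 Spinor Fields on Odd-dimensional Spaces

Let $\psi$ be regular, so that $w_0\neq0$. The first equations of (3) give the following constraints.

* **$n=9$.** Since $w_1=w_8$, the cases $t=0,1$ read $w_4+w_8=15w_0$ and $w_4+4w_8=18w_0$. Hence $w_1=w_0$, and the level 7 is present.
* **$n=15$.** Here $w_1=w_2=0$. The cases $t=0,1,2$ have the unique solution $(w_4,w_8,w_{12})=(21,99,7)w_0$. The levels 7 and 9 are present.
* **$n=17$, with the level 15 absent.** Here $w_1=w_2=w_{16}=0$. The same three cases give $(w_4,w_8,w_{12})=(17,187,51)w_0$. Again the levels 7 and 9 are present.

*Proof of Theorem A.* By truncation and these constraints, a type containing any of $9,15,17$ contains $\{1,7,9\}$. Any other type satisfies $T\cap[0,17]\subset\{1,7\}$. If it had further elements, we could truncate at the smallest one, $h\ge23$. This would give $s\le3$ and $N\ge5$, contradicting (5).

For $n\le21$ the rule leaves six sets. Five of them are the generic types of dimensions $1,7,9,15,17$, and they occur by lifting. For the sixth, take $n=17$. Since $17<2^6+1$, Lemma 3 provides a maximal code whose dual has no word of weight one. The type of $\psi_C$ contains 17 and omits 15, so it is $\{1,7,9,17\}$. ∎

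The classes for odd $n\le21$ are listed below. Each is regular when $n$ equals its height, and singular in all larger odd dimensions.

| Type | Representative |
|---|---|
| $\{1\}$ | pure spinor |
| $\{1,7\}$ | generic, $n=7$ |
| $\{1,7,9\}$ | generic, $n=9$ |
| $\{1,7,9,15\}$ | generic, $n=15$ |
| $\{1,7,9,17\}$ | code spinor, $n=17$ |
| $\{1,7,9,15,17\}$ | generic, $n=17$ |

### 4.1 Compactified spaces and the bulk

In seven dimensions there are two classes. The class $\varphi_0\ne0$, $\varphi_4=0$ of [4, 6] is empty, because $\varphi_4$ is dual to the middle covariant. In nine, eleven and thirteen dimensions there are three classes.

On the bulk there is a single complex-bilinear type. The list of [5, 6] also involves the Dirac scalar and the Dirac current. The current never vanishes, since its time component is $\psi^\dagger\psi$. The triple of two-forms in that list contains our $\varphi_2$, so it never vanishes either. Only the scalar distinguishes classes, and the two that remain are the timelike and null spinors of [18].

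## 5 Spinor Fields on Even-dimensional Spaces

For a Weyl spinor, the identity (2) can be solved in the same way as in the theorems of Gleason and Bachoc [13, 14]. Put
$$P_6=xy(x^4-y^4),\qquad P_8=x^8+14x^4y^4+y^8,$$
$$P_{12}=x^{12}-33x^8y^4-33x^4y^8+y^{12}.$$

**Lemma 4.** *Let $p\in\{0,1,2,3\}$ and $q\in\{0,1\}$ be the residues of $m$ modulo 4 and 2. Every component of $W$ lies in $P_6^pP_{12}^q\,\mathbb C[P_8,P_6^4]$.*

*Proof.* Put $\sigma=(-1)^m$. By (F1) and (2),
$$W(x,iy)=i^mW(x,y),\qquad W(x+\sigma y,x-\sigma y)=2^mW(x,y).$$
On the projective line these substitutions generate the octahedral group. The zero divisor of a non-zero component is therefore a sum of octahedral orbits.

The orbits are the zero sets of $P_6$, $P_8$, $P_{12}$ and of the members of the pencil spanned by $P_8^3$ and $P_6^4$. Moreover, $P_{12}^2=P_8^3-108P_6^4$. Hence the component has the stated form for some $p\le3$ and $q\le1$. The exponents of $y$ give $p\equiv m\pmod4$. The degree modulo 8 then gives $q\equiv p\pmod2$. ∎

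Comparing coefficients gives the following constraints. The numbers in the rows with $8\mid n$ are coefficients of the extremal weight enumerators [13].
$$\begin{array}{c|c|l}
n&\text{assumption}&\text{consequence}\\\hline
10&&w_1=0\\
16&&w_4=28w_0\\
24&w_4=0&w_8=759w_0\\
26&&w_5=-20w_1\\
32&w_4=0&w_8=620w_0,\quad w_{12}=13888w_0\\
34&&w_5=-6w_1\\
40&w_4=0&w_8=285w_0\\
48&w_4=w_8=0&w_{12}=17296w_0
\end{array}\tag{6}$$

### 5.1 A missing level bounds the height

The rows $n=26$ and $n=34$ have consequences in all higher dimensions. To derive them we need a fact about spinor-valued forms.

**Lemma 5.** *Let $1\le r\le n-2$ and let $\eta:\Lambda^rV\to S$ be linear. Suppose that $u\,\eta(u\wedge b_2\wedge\dots\wedge b_r)=0$ whenever $u$ is null and orthogonal to $b_2,\dots,b_r$. Then there is $\chi\in S$ with $\eta(\xi)=\xi\chi$ for all $\xi$.*

*Proof.* For orthonormal $b_1,\dots,b_r$ define
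$$\chi(b_1,\dots,b_r)=b_r\cdots b_1\,\eta(b_1\wedge\dots\wedge b_r).$$
This is symmetric in its arguments.

On $\langle b_2,\dots,b_r\rangle^\perp$, the quadratic map $v\mapsto v\,\eta(v\wedge b_2\wedge\dots\wedge b_r)$ vanishes on the null cone. It is therefore $g(v,v)$ times a fixed spinor. So $\chi$ is unchanged when one vector of the frame is replaced.

It follows that the function $R\mapsto\chi(Re_1,\dots,Re_r)$ on $SO(V)$ is right-invariant under rotations in the planes $\langle e_i,e_n\rangle$. These rotations generate $SO(V)$, so the function is constant. ∎

**Proposition 6.** *Let $h\in\{24,32\}$. In any even dimension, a Weyl spinor whose type contains $h$ and omits $h-8$ has height $h$.*

*Proof.* Write $n=h+2k$. The case $k=0$ is trivial. We prove the following statement by induction on $k\geq1$:

$(\ast)$ *If $\psi$ is a Weyl spinor with $\varphi_{k+4}(\psi)=0$, then the vector $\iota_\xi\varphi_k$ annihilates $\psi$ for every $\xi\in\Lambda^{k-1}V$.*

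For $k=1$, the rows $n=26,34$ of (6) give $\varphi_1\psi=w_1=0$.

Let $k=r+1\ge2$ and put $\eta(\xi)=(\iota_\xi\varphi_k)\psi$. Take a null vector $u$ and $\xi=u\wedge b_2\wedge\dots\wedge b_r$ with $b_i\perp u$. We may assume that $b_i\in V'$. The vector $x=\iota_\xi\varphi_k$ is orthogonal to $u$, so $x=x'+cu$ with $x'\in V'$.

By Lemma 1(a), the spinor $u\psi$ satisfies the hypothesis of $(\ast)$ for $k-1$, and $x'$ is a contraction of $\varphi'_{k-1}(u\psi)$. Hence $x'u\psi=0$, and so $ux\psi=0$. Lemma 5 now gives a Weyl spinor $\chi$, possibly zero, with
$$(\iota_\xi\varphi_k)\psi=\xi\chi\qquad\text{for all }\xi\in\Lambda^rV. \tag{7}$$
We must show that $\chi=0$.

*Case $r\ge2$.* By (7), the space $\Lambda^rV\cdot\chi$ lies in $V\psi$, so it has dimension at most $n$. This condition on $\chi$ defines a closed invariant cone. For a pure spinor the dimension is at least $\binom mr$, as the Fock representation shows. Since $2\le r\le m-2$ and $m\geq15$, we have $\binom mr\ge\binom m2>n$. By (F3) the cone is zero.

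*Case $r=1$.* Here $n=28$ or $36$, and we may assume that $\omega=\varphi_2\ne0$. By the proof of Lemma 1, there is a null vector $u$ with $b=u\wedge\iota_u\omega\ne0$. Equation (7) gives $b\psi=u^2\chi=0$.

Thus $\beta(\psi,\zeta b\psi)=0$ for every $\zeta\in\Lambda^4V$. The product $\zeta b$ has components of degrees 6, 4 and 2. We have $\varphi_6=0$ by hypothesis and $\varphi_4=0$ by (F1). The component of degree 2 contributes $-g(\zeta,\omega\wedge b)$. Therefore $\omega\wedge b=0$.

Since $b$ is decomposable, $\omega$ has rank at most 4. Its kernel has dimension at least $n-4>m$, so it contains a non-null vector $v$. Equation (7) gives $v\chi=0$, and hence $\chi=0$.

This proves $(\ast)$. Under the hypotheses of the proposition, $\varphi_k\ne0$ and $\varphi_{k+4}=0$. The vectors $\iota_\xi\varphi_k$ then span a space of dimension at least $k$. They annihilate $\psi$, so they are null. By Lemma 1(b), each of them has zero exterior product with every $\varphi_i$. Hence $\varphi_i=0$ for $i<k$, and the height is $h$. ∎

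### 5.2 The classes of Weyl spinors

*Proof of Theorem B.* We use truncation throughout. The row $n=16$ of (6) shows that $16\in T$ implies $8\in T$. Suppose that $T$ does not contain $\{0,8,16,24\}$. There are three cases.

1. **$24\in T$.** Then $16\notin T$, so the height is 24 by Proposition 6. The row $n=24$ gives $T=\{0,8,24\}$.
2. **$24\notin T$ and $32\in T$.** The height is 32 by Proposition 6. The row $n=32$ gives $T=\{0,8,16,32\}$.
3. **$24,32\notin T$.** Suppose that $T$ has an element above 32, and truncate at the smallest one, $h$. Then $s\le7$, so (5) gives $h/4\le13$. Thus $h=40$ or $48$. The corresponding rows of (6) force the level 24 to be present, a contradiction. Hence $T$ is $\{0\}$, $\{0,8\}$ or $\{0,8,16\}$.

For $n\le46$ the rule leaves nine sets. Six are generic types, and they occur by lifting.

For the other three, take maximal codes of lengths $h=24,32,40$ without words of weight 4. The Golay code and the Reed–Muller code $RM(2,5)$ serve for the first two lengths. For the third, Lemma 3(b) applies, because $\binom{40}4=91390<2^{18}$. The type of $\psi_C$ has height $h$ and omits $h-8$. The rule just proved then determines it. ∎

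The classes for even $n\le46$ are as follows.

| Type | Representative |
|---|---|
| $\{0\}$ | pure spinor |
| $\{0,8\}$ | generic, $n=8$ |
| $\{0,8,16\}$ | generic, $n=16$ |
| $\{0,8,24\}$ | Golay spinor, $n=24$ |
| $\{0,8,16,24\}$ | generic, $n=24$ |
| $\{0,8,16,32\}$ | Reed–Muller spinor, $n=32$ |
| $\{0,8,16,24,32\}$ | generic, $n=32$ |
| $\{0,8,16,24,40\}$ | code spinor, $n=40$ |
| $\{0,8,16,24,32,40\}$ | generic, $n=40$ |

### 5.3 Dirac spinors up to twelve dimensions

For a Dirac spinor $\psi=\psi_++\psi_-$, the degrees $k$ and $n-k$ are no longer dual. We therefore record the levels $n-2k$ with their signs. By (F1), the possible levels for $n\le12$ are $0,-2,6,\pm8,-10$, and
$$\varphi_k(\psi)(\xi)=\begin{cases}\varphi_k(\psi_+)(\xi)+\varphi_k(\psi_-)(\xi),&k\equiv m\pmod 4,\\ 2\beta(\psi_-,\xi\psi_+),&k\equiv m+1\pmod4.\end{cases}$$
Lemma 1 still gives truncation and lifting, with the height defined as the largest absolute value of a level.

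*Proof of Theorem C.* Weyl spinors give the types $\{0\}$ and $\{0,8,-8\}$. Suppose now that both $\psi_\pm$ are non-zero. Generic reductions keep them non-zero down to $n=2$. There the vectors $\varphi_1(\psi_\pm)$ lie on distinct null lines, and $\varphi_2\ne0$. Hence the levels $0$ and $-2$ are present. The heights 2 and 6 therefore give one type each, realised by generic spinors.

*Height 8.* Take $n=8$ and put $q_\pm=\beta(\psi_\pm,\psi_\pm)$. Then $\varphi_0=q_++q_-$ and $\star\varphi_8=\pm(q_+-q_-)$. Any non-empty subset of $\{8,-8\}$ can be obtained by choosing $q_\pm$.

At least one of $q_\pm$ is non-zero, say $q_+$. By Lemma 1(b), no non-zero vector annihilates $\psi_+$, so $V\psi_+=S^-$. Hence $\varphi_1\ne0$, and the level 6 is present. This gives three types.

*Height 10.* Take $n=10$, so that $\beta(\psi_-,\psi_+)\ne0$, and put $u_\pm=\varphi_1(\psi_\pm)$. By (6), $u_\pm\psi_\pm=0$. If $u_+=0$, then $\psi_+$ is pure. In either case some non-zero null vector $u$ annihilates $\psi_+$. Then $\varphi_2(u\wedge u^*)=\beta(\psi_-,\psi_+)\neq0$, so the level 6 is present.

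Next, $\varphi_1=u_++u_-$, while $\star\varphi_9$ is a non-zero multiple of $u_+-u_-$. If exactly one of them vanished, the vector $u_+\neq0$ would annihilate both $\psi_\pm$. This is impossible, because $\ker u_+$ is isotropic. Both covariants vanish for two pure spinors with non-zero pairing, and neither vanishes for a generic spinor. This gives two types.

The heights $0,2,6,8,10$ thus contribute $1,1,1,4,2$ types, respectively. ∎

In eight dimensions, the sets of degrees of the non-zero covariants are therefore
$$\begin{aligned}
\textbf{regular:}&\quad\{0,4,8\},\quad\{0,1,4,5\},\quad\{0,1,4,5,8\};\\
\textbf{singular:}&\quad\{4\},\quad\{4,5\},\quad\{1,4,5\},\quad\{1,4,5,8\}.
\end{aligned}$$
The other 25 classes of [8] contain no non-zero spinor.

## 6 Spinor Fields on High-dimensional Spaces

The lists in [4, 6, 8] rest on the expectation that cancellations allow each covariant to vanish independently of the others. This is correct in a range of degrees proportional to the dimension.

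**Proposition 7.** *Let $n\equiv0,\pm1\pmod8$ be sufficiently large, and put $\kappa=\lfloor0.11n\rfloor$. For every set $E$ of admissible degrees in $[1,\kappa]$, there is a regular spinor such that, for $1\le k\le\kappa$, we have $\varphi_k\ne0$ exactly when $k\in E$.*

*Proof.* Let $2^\ell\le\kappa<2^{\ell+1}$. Choose disjoint blocks of indices of sizes $4,8,\dots,2^\ell$. For odd $n$, add one block of size 1 or 3, congruent to $n$ modulo 4. Let $D$ be the linear code formed by the unions of blocks.

The code $D$ has at most $\kappa$ words, each of weight less than $2\kappa$. Every admissible $k\le\kappa$ is the weight of some $A_k\in D$. The operators $\gamma_A$ with $A\in D$ commute and are self-adjoint.

There are at most $\kappa\sum_{i\le\kappa}\binom ni\le\kappa\,2^{H(0.11)n}$ words $A+B$ with $A\in D$ and $|B|\le\kappa$, where $H$ is the binary entropy. None of them equals $\mathbf 1$. Since $H(0.11)<1/2$, Lemma 3(b) gives, for large $n$, a maximal code $C$ whose dual contains no non-zero word of this form.

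For small $\tau\neq0$, put
$$X=\tau\sum_{k\in E}\gamma_{A_k},\qquad R=(1+X)^{1/2},\qquad\psi=R\psi_C .$$
The square root is defined by its power series, so it is a self-adjoint combination of the $\gamma_A$ with $A\in D$. For even $n$, the spinor $\psi$ is again a Weyl spinor.

Let $|B|\le\kappa$. Then $f_B=\beta(\psi_C,R\gamma_BR\psi_C)$ is a combination of the numbers $\beta(\psi_C,\gamma_{A+B}\psi_C)$ with $A\in D$. It therefore vanishes unless $B\in D$.

For $B\in D$ we have $f_B=\beta(\psi_C,\gamma_B(1+X)\psi_C)$. This equals $1$ if $B$ is empty, $\pm\tau$ if $B=A_k$ with $k\in E$, and $0$ otherwise. ∎

Over the whole range of degrees, however, the constraint (4) removes almost all formal classes.

*Proof of Theorem D.* Admissible degrees have density $\rho=1/4$ for even $n$ and $\rho=1/2$ for odd $n$, and $L(n)=\rho n/2+O(1)$. Proposition 7 and lifting give
$$\log_2c(n)\ge0.11\rho n-O(1)=0.22L(n)-O(1).$$

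For the upper bound we count the types of a given height $h$. Put $N=\lfloor h/4\rfloor$. After truncation, such a type is determined by the set $K\subset\{0,\dots,N\}$ of Proposition 2.

Fix $j_0$. Put $x_{j_0}=1$ and $x_j=2^{(2+\nu(j-j_0))/3}$ for $j\neq j_0$, and let $\theta=2N-\log_2(N+1)$. Inequality (4) implies $\prod_{j\in K}x_j\ge2^{\theta/3}$. The number of sets with this property is at most
$$Z=2^{-\theta/3}\prod_{j=0}^N(1+x_j).$$
There are $N/2^{v+1}+O(1)$ indices with $\nu(j-j_0)=v$, and none with $v>\log_2N$. Using $\sum_{v\geq0}2^{-v-1}(v+2)=3$, we obtain
$$\log_2Z=N\Big(\frac13+\sum_{v\ge0}2^{-v-1}\log_2\big(1+2^{-(v+2)/3}\big)\Big)+O(\log^2N).$$
The logarithms decrease with $v$, so the series is less than
$$\frac{0.705}2+\frac{0.585}4+\frac{0.483}8+\frac{0.396}{16}+\frac{0.322}{16}=0.604 .$$
Hence $\log_2Z\le0.94N+O(1)$. For odd $h$ this is the bound we need, since $L(h)=N+1$.

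For even $h$ we have $L(h)=N/2+1$, and $K$ is symmetric under $j\mapsto N-j$. By the Cauchy–Schwarz inequality, the number of symmetric sets satisfying (4) is at most
$$2^{-\theta/6}\big(1+\sqrt{x_{N/2}}\big)\prod_{j<N/2}\big(1+\sqrt{x_jx_{N-j}}\big)\le\sqrt{2Z}.$$
In both cases, summing over $j_0$ and over $h\le n$ gives $c(n)=O\big(n^2\,2^{0.94L(n)}\big)$. ∎

## 7 Conclusion

Indexing the covariants by level makes the classes comparable across dimensions: each singular class is the lift of a regular class of lower dimension. Together with the cubic Fierz identities, this gave selection rules in all dimensions. The rules are complete for odd $n\le21$ and for Weyl spinors with $n\le46$, and Dirac spinors were classified for $n\le12$. In high dimensions there are exponentially many classes, but they form an exponentially small fraction of the formal list.

We have not decided whether the type $\{1,7,9,15,23\}$ occurs in dimension 23, or whether $\{0,8,16,24,40,48\}$ occurs in dimension 48. The exact growth rate in Theorem D is also open. Classifications by Hermitian covariants depend on the signature and, apart from the bulk, were not treated here.
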